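\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Almost Flat Cochains and the Fundamental Group at Infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An almost invariant set is a $0$-cochain with finite coboundary. We study the corresponding non-abelian $1$-cochains, and prove that two of them can be glued together once they have been moved far apart. Let $G$ be a one-ended group of type $F_3$ with an element of infinite order, which is not virtually a surface group. We show that its pro-$p$ fundamental group at infinity has the same finite quotients as the free product of two copies of itself, and that if its fundamental group at infinity is pro-soluble then it is simply connected at infinity. For every one-ended amenable group of type $F_3$, the pro-$p$ fundamental group at infinity is shown to be free. A partial result on Hopf's problem is obtained for sofic groups.
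\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a connected simplicial complex on which a group $G$ acts freely with compact quotient. A set $A$ of vertices is a {\it cut} if its coboundary $\delta A$ is finite. Cuts correspond to the almost invariant subsets of $G$, and they determine its space of ends. The theory of ends starts from one observation: for all but finitely many $g\in G$, the cuts $A$ and $gA$ do not interfere with each other. This gives the theorem of Hopf and Freudenthal that $G$ has $0,1,2$ or infinitely many ends. With more work it gives Stallings' Theorem and the theory of structure trees, for which see \cite{Du16}. A relative form of the observation is Kropholler's corner lemma. It was used in \cite{Du16} in an argument for Kropholler's Conjecture. That argument had a gap \cite{Du22}, and the conjecture has now been proved by Petrosyan \cite{Pe}.

In this paper the observation is taken up one dimension. Let $E$ be a group. An {\it $E$-cochain} labels the directed edges of $X$ by elements of $E$, opposite edges having inverse labels. It is {\it almost flat} if the product of the labels round a triangle is trivial for all but finitely many triangles. When $X$ is simply connected, almost flat cochains describe the fundamental group at infinity in the way that cuts describe the ends.

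Suppose that $X$ is simply connected and that $G$ has one end. For a finite set $K$ of vertices, let $X_K$ be the subcomplex spanned by the other vertices, and let $\pi(K)$ be the fundamental group of its infinite component. An exhaustion $K_1\subset K_2\subset\dots$ and a base ray give an inverse sequence
$$\pi(K_1)\leftarrow \pi(K_2)\leftarrow\dots ,$$
the {\it fundamental group at infinity} of $G$. One says that $G$ is {\it simply connected at infinity} if for each $K$ there is a finite $L\supset K$ for which $\pi(L)\to\pi(K)$ is trivial. The sequence is {\it pro-soluble} if $L$ can always be chosen so that the image is soluble, and it is {\it semistable} if for each $K$ the images in $\pi(K)$ stabilise. For a prime $p$, let $\Pi=\Pi_p(G)$ be the inverse limit of the pro-$p$ completions of the groups $\pi(K_n)$. We call $\Pi$ the {\it pro-$p$ fundamental group at infinity}.

The abelian part of this information is carried by the modules $H^2(G;kG)$, where $k$ is a field. Let us say that $G$ is {\it $k$-planar} if $H^2(G;kG)$ has a non-zero submodule of finite dimension. The following result is the counterpart of the description of groups with two ends.

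\begin{theo}[Farrell \cite{Fa}, Bowditch \cite{Bo}]\label{FB}
A finitely presented one-ended group which is $k$-planar and has an element of infinite order is virtually a closed surface group.
\end{theo}

The non-abelian picture is known under extra hypotheses. Geoghegan and Mihalik \cite{GM} described the fundamental group at infinity of a semistable group of geometric dimension two. Geoghegan and Guilbault \cite{GG} showed that if the sequence is pro-monomorphic and $G$ has an element of infinite order, then $G$ is simply connected at infinity or virtually a surface group. On the other hand Coxeter groups show that the sequence can be very complicated \cite{Da,DM}. There is a full survey in \cite{Mi}.

Our results apply to groups of type $F_3$, that is, groups for which $X$ can be chosen $2$-connected. The first corresponds to the fact that a group with more than two ends has a Cantor set of ends, a space which is the disjoint union of two copies of itself.

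\begin{theo}\label{free}
Let $G$ be a one-ended group of type $F_3$ which is not $\F_p$-planar. If a finite $p$-group $E$ is generated by subgroups which are quotients of $\Pi$, then $E$ is a quotient of $\Pi$. Thus $\Pi$ and the free pro-$p$ product $\Pi\amalg\Pi$ have the same finite quotients.
\end{theo}

Quotients of pro-$p$ groups are always taken to be continuous. It follows that either $\Pi$ is trivial or it maps onto every finite $p$-group generated by elements of order $p$. Every finite $p$-group embeds in such a group.

\begin{theo}\label{sol}
Let $G$ be a one-ended group of type $F_3$ with an element of infinite order. If its fundamental group at infinity is pro-soluble, then $G$ is simply connected at infinity or virtually a closed surface group.
\end{theo}

Semistability is not assumed here. It is a consequence.

\begin{theo}\label{amen}
If $G$ is a one-ended amenable group of type $F_3$, then $\Pi_p(G)$ is a free pro-$p$ group for every prime $p$.
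\end{theo}

The groups $\Z^3$, $\Z^2$ and $BS(1,2)$ give ranks $0$, $1$ and infinity. For comparison, take a right-angled Coxeter group whose nerve is a lens space with fundamental group of order $p$. Then $\Pi$ is a free product of infinitely many groups of order $p$ (see \cite{Da,DM}). So amenability is needed in Theorem~\ref{amen}, and the words ``generated by elements of order $p$'' cannot be left out above.

The main open problems in the subject are whether every finitely presented group is semistable, and the weaker question, attributed to Hopf, of whether $H^2(G;\Z G)$ is always free abelian. This paper falls short of settling either. Theorem~\ref{sol} excludes one kind of counterexample, and our last result says where a sofic counterexample to the second would have to be found. Let $T\leq H^2(G;\Z G)$ be the kernel of the map to reduced $\ell^2$-cohomology.

\begin{theo}\label{hopf}
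If $G$ is finitely presented and sofic, then $H^2(G;\Z G)$ is the direct sum of $T$ and a free abelian group.
\end{theo}

The main tool is the Gluing Theorem of Section 2. Its proof climbs a central series, in the manner of Stallings' theorem on homology and lower central series \cite{St} and of Milnor's work on link groups. One may think of the triangles on which a cochain fails to be flat as a knot of codimension two, which is algebraically unlinked from its distant translates. Theorems~\ref{free} and \ref{sol} are proved in Section 3. In Section 4 gluing is combined with a comparison of volume and boundary, of the kind used by Burton and Keane in percolation, to prove Theorem~\ref{amen}. Section 5 is independent of the others, and uses the integrality of determinants as in L\"uck's approximation theorem.

\section{Almost Flat Cochains}

\subsection{Neighbourhoods of Infinity}
In Sections 2 to 4, $G$ is one-ended of type $F_3$, and $X$ is the $2$-connected universal cover of a finite simplicial complex with fundamental group $G$. The phrase {\it almost all} means all but finitely many.

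For a finite set $K$ of vertices, let $N(K)$ be the union of the closed simplices which meet $K$, and put $\partial K=N(K)\cap X_K$. These are finite complexes, and $X=N(K)\cup X_K$. If $N(K)$ and $N(K')$ are disjoint, then $\partial(K\cup K')$ is the disjoint union of $\partial K$ and $\partial K'$.

\begin{lemma}\label{basic}
Let $K$ be a finite set of vertices and let $k$ be a field.
\begin{itemize}
\item[(i)] For $i=1,2$ the map $H_i(\partial K)\to H_i(X_K)$ is onto, with coefficients in $\Z$ or $k$. Hence $H^i(X_K;k)\to H^i(\partial K;k)$ is injective.
\item[(ii)] If $W$ is a finite subcomplex of $X$, then for almost all $g\in G$ we have $gW\subset X_K$, and every loop in $gW$ is null-homotopic in $X_K$.
\item[(iii)] If $W$ is a finite subcomplex of $X_K$, then there is a finite subcomplex $W^+$, with $W\subset W^+\subset X_K$, such that every class in $H^1(W^+;k)$ has the same restriction to $W$ as some class in $H^1(X_K;k)$.
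\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from the Mayer--Vietoris sequence, as $H_1(X)=H_2(X)=0$.

For (ii), choose a finite subcomplex $W'\supset W$ in which all loops of $W$ are null-homotopic. Almost all translates of $W'$ miss $K$.

For (iii), the kernel of $H_1(W;k)\to H_1(X_K;k)$ has finite dimension, so it is already killed in some finite $W^+$. The restriction of a class from $W^+$ vanishes on this kernel, and therefore extends to a linear functional on $H_1(X_K;k)$.
\end{proof}

Put
$$M_k=\varinjlim_K H^1(X_K;k).$$
This is a $G$-module. It is the first cohomology of the complex of all cochains modulo those with finite support. Since $H^1(X;k)=H^2(X;k)=0$, the coboundary map gives
$$M_k\cong H^2_c(X;k)\cong H^2(G;kG).$$
If $z$ is a $1$-cocycle on some $X_K$, we write $[z]$ for its class in $M_k$.

An $E$-cochain $a$ on a subcomplex $Y$ is {\it flat} if $a(x,y)a(y,z)=a(x,z)$ for every triangle $xyz$ of $Y$. We write $a\sim b$ on $Y$ if there is a map $f$ from the vertices of $Y$ to $E$ with
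$$b(x,y)=f(x)^{-1}a(x,y)f(y)$$
on every edge of $Y$. When $Y$ is connected, flat cochains up to this equivalence correspond to homomorphisms $\pi_1(Y)\to E$ up to conjugacy.

A continuous homomorphism from an inverse limit of profinite groups to a finite group factors through one of the terms. So if $E$ is a finite $p$-group, then every flat $E$-cochain on some $X_K$ determines a continuous homomorphism $\Pi\to E$ up to conjugacy, and every such homomorphism is obtained in this way. In particular
$$\Hom(\Pi,\F_p)=M_{\F_p}.$$

\subsection{Gluing}
If $E$ is abelian, two almost flat cochains can be added. If $E$ is not abelian, their product usually fails to be flat on infinitely many triangles. The next result says that for a $p$-group this can be repaired, provided that one of the cochains is first translated.

\begin{theo}[Gluing Theorem]\label{glue}
Let $E$ be a finite $p$-group with a normal subgroup $D$. Let $a_1$ be a flat $E$-cochain on $X_{K_1}$ and let $a_2$ be a flat $D$-cochain on $X_{K_2}$, where $K_1,K_2$ are finite. For $i=1,2$, let $W_i$ be a finite subcomplex with $\partial K_i\subset W_i\subset X_{K_i}$.

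For almost all $g\in G$, the complex $Y=X_{K_1\cup gK_2}$ contains $W_1$ and $gW_2$, and there is a flat $E$-cochain $b$ on $Y$ such that
\begin{itemize}
\item[(a)] $b\sim a_1$ on $W_1$, and $b\sim ga_2$ on $gW_2$;
\item[(b)] the images of $b$ and $a_1$ in $E/D$ are equivalent on $Y$;
\item[(c)] $[\varphi b]=[\varphi a_1]+g[\varphi a_2]$ for every homomorphism $\varphi:E\to\F_p$.
\end{itemize}
\end{theo}

\begin{proof}
Let $W_i^+\subset X_{K_i}$ be given by Lemma~\ref{basic}(iii) with $k=\F_p$. After excluding finitely many $g$ we may assume the following.
\begin{itemize}
\item[(1)] The complexes $N(K_1)\cup W_1^+$ and $g(N(K_2)\cup W_2^+)$ are disjoint.
\item[(2)] Every flat cochain on $X_{K_1}$ is equivalent to the trivial cochain on $gW_2$, and every flat cochain on $X_{gK_2}$ is equivalent to the trivial cochain on $W_1$.
\end{itemize}
Here (2) comes from Lemma~\ref{basic}(ii), applied to $g$ and to $g^{-1}$. Note that the excluded set does not depend on the cochains in (2). By (1), the complexes $W_1^+$ and $gW_2^+$ lie in $Y$, and
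$$\partial(K_1\cup gK_2)=\partial K_1\sqcup g\,\partial K_2\subset W_1\sqcup gW_2 .$$
Thus, by Lemma~\ref{basic}(i),
\begin{itemize}
\item[(3)] a class in $H^1(Y;\F_p)$ or $H^2(Y;\F_p)$ which vanishes on $W_1$ and on $gW_2$ is zero.
\end{itemize}

We obtain (a) and (b) by induction on $|D|$, for all choices of the other data. If $D$ is trivial then so is $a_2$, and by (2) we can take $b=a_1$.

Otherwise $D$ contains a subgroup $C$ of order $p$ which is central in $E$. Use a bar for images in $E/C$. Apply the induction hypothesis to $\bar a_1,\bar a_2$, with the larger complexes $W_i^+$ in place of $W_i$. This excludes finitely many more $g$, and gives a flat cochain $\bar b$ on $Y$. As $W_1^+$ and $gW_2^+$ are disjoint, we can replace $\bar b$ by an equivalent cochain which is equal to $\bar a_1$ on $W_1^+$ and to $g\bar a_2$ on $gW_2^+$.

Lift $\bar b$ to an $E$-cochain $b'$ on $Y$, using $a_1$ on $W_1^+$, using $ga_2$ on $gW_2^+$, and making any choice elsewhere. Since $C$ is central,
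$$\omega(x,y,z)=b'(x,y)\,b'(y,z)\,b'(x,z)^{-1}$$
is a $2$-cocycle on $Y$ with values in $C\cong\F_p$. It is trivial on $W_1^+$ and on $gW_2^+$, and so by (3) it is a coboundary $\delta\eta$. Then $b''=b'\eta^{-1}$ is a flat lift of $\bar b$.

This correction may have spoilt (a). We have $b''=a_1z_1$ on $W_1^+$ and $b''=g(a_2z_2)$ on $gW_2^+$, where $z_i$ is a $C$-valued $1$-cocycle on $W_i^+$. By the choice of $W_i^+$, there is a $C$-valued $1$-cocycle $y_i$ on the whole of $X_{K_i}$ which is cohomologous to $z_i$ on $W_i$. Put
$$b=b''\,y_1^{-1}\,(gy_2)^{-1}.$$
This is another flat lift of $\bar b$, so it satisfies (b). On $W_1$ it differs from $a_1$ by $z_1y_1^{-1}$, which is a coboundary there, and by $(gy_2)^{-1}$, which is a coboundary there by (2). As $C$ is central, $b\sim a_1$ on $W_1$. In the same way $b\sim ga_2$ on $gW_2$. This completes the induction.

Finally, by (a) and (2), the cocycle $\varphi b-\varphi a_1-g\varphi a_2$ is a coboundary on $W_1$ and on $gW_2$. By (3) it is a coboundary on $Y$, which gives (c).
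\end{proof}

The hypothesis $F_3$ entered through the degree two case of (3). I do not know if the theorem holds for all finitely presented groups.

\section{The Fundamental Group at Infinity}

\subsection{Free Products}

\begin{proof}[Proof of Theorem~\ref{free}]
By induction on the number of subgroups we can assume that $E=\langle E_1,E_2\rangle$. Choose a flat $E_i$-cochain $a_i$ on some $X_{K_i}$ which determines a surjection $\Pi\to E_i$. Let
$$A_i=\{[\varphi a_i] \mid \varphi\in\Hom(E,\F_p)\}.$$
This is a finite subspace of $M_{\F_p}$.

Since $G$ is not $\F_p$-planar, every non-zero element of $M_{\F_p}$ has an infinite orbit. So the set of $g$ with $A_1\cap gA_2\neq0$ is a finite union of cosets of subgroups of infinite index. It remains so when finitely many elements are added to it. By B.~H.~Neumann's lemma such a union is not all of $G$. Hence there is a $g$ with $A_1\cap gA_2=0$ to which the Gluing Theorem applies, with $D=E$ and $W_i=\partial K_i$.

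Let $\beta:\Pi\to E$ be determined by the resulting cochain $b$. If $\beta$ is not onto, then its image lies in a maximal subgroup of the $p$-group $E$, and so $\varphi\beta=0$ for some non-zero $\varphi:E\to\F_p$. By (c),
$$[\varphi a_1]+g[\varphi a_2]=0.$$
Both terms lie in $A_1\cap gA_2$, so both are zero. Thus $\varphi$ vanishes on $E_1$ and on $E_2$, which is a contradiction.

For the last statement, a finite quotient of $\Pi\amalg\Pi$ is generated by two quotients of $\Pi$, and $\Pi$ is itself a quotient of $\Pi\amalg\Pi$.
\end{proof}

\subsection{Soluble Ends}
In the proof just given, a larger group $E$ needs a smaller neighbourhood of infinity. For Theorem~\ref{sol} we need a statement about one fixed neighbourhood, and we need it over $\Q$ as well, because an integral class might be divisible by every prime. Both are obtained by using many translates at once.

We recall some known facts. Let $k$ be $\Q$ or $\F_p$. Let $\Gamma$ be a group with $H_1(\Gamma;k)$ and $H_2(\Gamma;k)$ of finite dimension, and let $\widehat{k\Gamma}$ be the completion of $k\Gamma$ at its augmentation ideal. We write $\gr$ for the graded algebra associated with the powers of an augmentation ideal.
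\begin{itemize}
\item[(P)] Suppose that $\gamma_1,\dots,\gamma_d\in\Gamma$ give a basis of $H_1(\Gamma;k)$. Then $\widehat{k\Gamma}$ is the quotient of the free power series algebra on $x_j=\gamma_j-1$ by a closed ideal generated by at most $\dim H_2(\Gamma;k)$ elements of order at least two. If $k=\F_p$, the pro-$p$ completion of $\Gamma$ has a presentation on the $\gamma_j$ with at most that many relators. (The least number of relations is the dimension of $\Ext^2(k,k)$ in the category of finite-dimensional unipotent modules. This embeds in $H^2(\Gamma;k)$, because that category is closed under extensions.)
\item[(GS)] If a complete algebra $A$ has $n\geq3$ generators and $r<n^2/4$ relations of order at least two, then $\gr A$ has exponential growth. This is the Golod--Shafarevich theorem in Vinberg's form, see \cite{Er}. A pro-$p$ group with a minimal presentation satisfying the same inequalities contains a non-abelian free pro-$p$ group \cite{Ze}.
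\item[(S)] If $\Lambda$ is finitely generated and soluble, then $\gr\Q\Lambda$ has subexponential growth. Indeed it is the enveloping algebra of a finitely generated soluble Lie algebra \cite{Qu}, and such enveloping algebras have subexponential growth \cite{Li}.
\end{itemize}

\begin{prop}\label{insol}
Let $k$ be $\Q$ or $\F_p$. Suppose that $M_k\neq0$ and that $G$ is not $k$-planar. Then there is a finite set $K$ such that, for every finite $L\supset K$, the image of $\pi(L)$ in $\pi(K)$ is not soluble.
\end{prop}

\begin{proof}
Let $\theta\in M_k$ be non-zero and represented on $X_{K_0}$. Let $m$ be the number of simplices of $\partial K_0$, and fix $n>4m$. The orbit of $\theta$ spans a space of infinite dimension, so infinitely many translates of $\theta$ lie outside any given subspace of finite dimension. We can therefore choose $g_1,\dots,g_n$ in turn so that the complexes $N(g_iK_0)$ are disjoint and the classes $\theta_i=g_i\theta$ are linearly independent.

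Put $K=\bigcup g_iK_0$ and $\Gamma=\pi(K)$. Now $\partial K$ has $mn$ simplices. By Lemma~\ref{basic}(i), and Hopf's surjection from the second homology of a complex to that of its fundamental group,
$$d=\dim H_1(\Gamma;k)\leq mn,\qquad r=\dim H_2(\Gamma;k)\leq mn<n^2/4 .$$

Regard the $\theta_i$ as homomorphisms $\Gamma\to k$, and let $L\supset K$. They are still independent on $\pi(L)$, as they are independent in the direct limit. So the image of $\pi(L)$ contains elements $\gamma_1,\dots,\gamma_n$ for which the matrix $(\theta_i(\gamma_j))$ is invertible. Since $k$ is a prime field, we can choose $\gamma_{n+1},\dots,\gamma_d\in\Gamma$ giving a basis of the common kernel of the $\theta_i$ in $H_1(\Gamma;k)$. Then $\gamma_1,\dots,\gamma_d$ give a basis of $H_1(\Gamma;k)$. We show that $\Lambda=\langle\gamma_1,\dots,\gamma_n\rangle$ is not soluble.

Suppose that $k=\F_p$. Kill $\gamma_{n+1},\dots,\gamma_d$ in the pro-$p$ completion of $\Gamma$. By (P), the quotient has a minimal presentation with $n$ generators and at most $r$ relators. By (GS) it is not soluble. As the image of $\Lambda$ is dense in it, $\Lambda$ is not soluble.

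Suppose that $k=\Q$. Put $x_{n+1}=\dots=x_d=0$ in $\widehat{\Q\Gamma}$. The quotient $A$ has $n$ generators and at most $r$ relations, so $\gr A$ has exponential growth. But $\gr A$ is generated by the classes of $\gamma_1-1,\dots,\gamma_n-1$, so it is a quotient of $\gr\Q\Lambda$. By (S), $\Lambda$ is not soluble.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sol}]
Suppose that $G$ is not virtually a surface group. By Theorem~\ref{FB} and Proposition~\ref{insol}, $M_k=0$ for every prime field $k$.

Write $H(K)$ for the abelianisation of $\pi(K)$. It is finitely generated by Lemma~\ref{basic}(i). Fix $K$. Since $M_\Q=0$, there is $L\supset K$ such that the image of $H(L)$ in $H(K)$ is finite, say of exponent $q$. Since $M_{\F_p}=0$, for each finite $L'$ there is $L''\supset L'$ such that $H(L'')$ maps into $pH(L')$. Apply this once for each prime factor of $q$, counted with multiplicity. We obtain $L^*\supset L$ such that $H(L^*)$ maps into $qH(L)$, and hence to zero in $H(K)$.

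Thus for every $K$ there is $L^*$ such that $\pi(L^*)$ maps into the commutator subgroup of $\pi(K)$. Repeating this, for every $L$ and every $j$ there is $L_j$ such that $\pi(L_j)$ maps into the $j$th derived subgroup of $\pi(L)$.

Now given $K$, choose $L$ so that the image of $\pi(L)$ in $\pi(K)$ is soluble, of derived length $j$ say. Then $\pi(L_j)\to\pi(K)$ is trivial.
\end{proof}

\section{Amenable Groups}

For an amenable group, anything linear which is true of the distant translates of a class is true of the class itself.

\begin{lemma}\label{far}
Let $G$ be amenable and let $\theta\in M_k$. A linear subspace $M'$ of $M_k$ which contains $g\theta$ for almost all $g$ contains $\theta$.
\end{lemma}

\begin{proof}
Suppose not, and let $\lambda:M_k\to k$ be linear with $\lambda(M')=0$ and $\lambda(\theta)=1$. The set $F=\{g\mid\lambda(g\theta)\neq0\}$ is finite. Let $\theta$ be represented on $X_{K_0}$, where $K_0$ meets every orbit of vertices. Choose a finite $S\subset G$ so that all the vertices of $N(K_0)$ lie in $SK_0$.

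A finite set $\Phi\subset G$ has a subset $\Psi$, with $|\Psi|\geq|\Phi|/2|F|$, such that $g^{-1}h\notin F$ for distinct $g,h\in\Psi$. For $g,h\in\Psi$, the number $\lambda(g^{-1}h\theta)$ is $1$ if $g=h$ and $0$ otherwise. So the classes $h\theta$, $h\in\Psi$, are independent. They are all represented on $X_K$, where $K=\Phi K_0$. By Lemma~\ref{basic}(i), $|\Psi|$ is at most the number of edges of $\partial K$.

The vertices of $\partial K$ lie in $(\Phi S-\Phi)K_0$, and $X$ has bounded degree. Hence $|\Phi|\leq c\,|\Phi S-\Phi|$ for a constant $c$ which does not depend on $\Phi$. This contradicts F\o lner's condition.
\end{proof}

Let $\rho:\Pi\to Q$ be a surjection onto a finite group. Then $V=\F_pQ$ is a left $\Pi$-module. Let $Z^1(\Pi;V)$ be the space of continuous crossed homomorphisms $\Pi\to V$. The augmentation $\varepsilon:V\to\F_p$ gives a linear map
$$\varepsilon_*:Z^1(\Pi;V)\to\Hom(\Pi,\F_p)=M_{\F_p}.$$

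\begin{lemma}\label{lift}
For each $\theta\in M_{\F_p}$, the image of $\varepsilon_*$ contains $g\theta$ for almost all $g$. If $G$ is amenable, then $\varepsilon_*$ is onto.
\end{lemma}

\begin{proof}
Apply the Gluing Theorem with $E=V\rtimes Q$, $D=V$ and $W_i=\partial K_i$. For $a_1$ take a flat $Q$-cochain which determines $\rho$. For $a_2$ take a cocycle representing $\theta$, with values in $\F_p1\subset V$. For almost all $g$ we obtain a homomorphism $\Pi\to E$. By (b), after conjugation it has the form $x\mapsto(f(x),\rho(x))$, where $f\in Z^1(\Pi;V)$.

The map $\varphi(v,q)=\varepsilon(v)$ is a homomorphism $E\to\F_p$, with $\varphi a_1=0$ and $[\varphi a_2]=\theta$. By (c), $\varepsilon_*f=g\theta$. The second statement now follows from Lemma~\ref{far}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{amen}]
Take a minimal presentation $\Pi=P/R$. Thus $P$ is a free pro-$p$ group on a set $B$ converging to $1$, and $\Hom(\Pi,\F_p)=\Hom(P,\F_p)$. We have to show that $R=1$. The facts about pro-$p$ groups used here can be found in \cite{Se}.

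Let $U$ be an open normal subgroup of $P$ containing $R$. Put $Q=P/U$ and $V=\F_pQ$, and let $J$ be the kernel of $\varepsilon$. A continuous crossed homomorphism $P\to V$ is given by its values on $B$, which are arbitrary except that almost all of them are zero. So $Z^1(P;V)$ is a free right $V$-module, and $\varepsilon_*$ identifies $Z^1(P;V)/Z^1(P;V)J$ with $\Hom(P,\F_p)$. It contains $Z^1(\Pi;V)$ as a right submodule, and Lemma~\ref{lift} says that
$$Z^1(\Pi;V)+Z^1(P;V)J=Z^1(P;V).$$
The ideal $J$ is nilpotent because $Q$ is a $p$-group. Therefore $Z^1(\Pi;V)=Z^1(P;V)$, that is, every continuous crossed homomorphism $P\to V$ vanishes on $R$.

By Shapiro's Lemma, every continuous homomorphism $U\to\F_p$ is obtained from such a crossed homomorphism by restricting to $U$ and taking the coefficient of $1\in Q$. So the restriction map $H^1(U;\F_p)\to H^1(R;\F_p)$ is zero. But $R$ is the intersection of all the subgroups $U$, and so $H^1(R;\F_p)$ is the direct limit of the groups $H^1(U;\F_p)$. Hence $H^1(R;\F_p)=0$, and as $R$ is a pro-$p$ group it is trivial.
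\end{proof}

Since a free pro-$p$ group has no second cohomology, we have a test for non-amenability. If two classes in $M_{\F_p}$ have non-zero cup product in $\varinjlim H^2(X_K;\F_p)$, or if some class in $H^2(G;\F_pG)$ does not lift to $H^2(G;(\Z/p^n)G)$ for some $n$, then $G$ is not amenable.

\section{Hopf's Problem}

In this section $G$ is any finitely presented sofic group, and $X$ is the Cayley $2$-complex of a finite presentation with $d$ generators. Write $C^i_c$ for the integral cellular $i$-cochains with finite support. The coboundary $\delta:C^1_c\to C^2_c$ is given by a matrix over $\Z G$, and $H^2(G;\Z G)$ is a subgroup of $C^2_c/\delta C^1_c$.

Let $\mathcal H$ be the Hilbert space of square summable real $2$-cochains, and let $\sigma$ be the orthogonal projection onto the orthogonal complement of $\delta C^1_c$. The subgroup $T$ consists of the classes killed by $\sigma$. So $H^2(G;\Z G)/T$ embeds in the countable group $\Sigma=\sigma(C^2_c)$.

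We use the theorem of Elek and Szab\'o \cite{ES}. A matrix over $\Z G$ and a sofic approximation of $G$ on $N$ points give an integer matrix, and the rank of this matrix divided by $N$ converges to the von Neumann rank of the original one.

\begin{prop}\label{discrete}
If $V$ is a subspace of $\mathcal H$ of finite dimension, then $\Sigma\cap V$ is discrete.
\end{prop}

\begin{proof}
For $v\in\mathcal H$, let $\mathcal H_v$ be the closed linear span of $Gv$. Its von Neumann dimension is
$$\mu(v)=\sum_e\bigl(1-\operatorname{dist}(1_e,\mathcal H_v)^2\bigr),$$
where $e$ runs over representatives of the orbits of $2$-cells. Each distance is an infimum of continuous functions of $v$, so $\mu$ is lower semicontinuous. It is positive for $v\neq0$ and is unchanged by scaling. As the unit sphere of $V$ is compact, there is $\mu_0>0$ with $\mu(v)\geq\mu_0$ for all non-zero $v\in V$.

Suppose that $c\in C^2_c$, that $v=\sigma c\in V$, and that $0<\|v\|<\epsilon<1$. There is a real $1$-cochain $b$ with finite support such that $\|c-\delta b\|<\epsilon$.

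Take a sequence of sofic approximations, on $N$ points say. From $\delta$ we get an integer matrix $\delta_N$ with $dN$ columns. These have length at most some $\ell\geq1$ which depends only on the presentation. From $c$ we get a matrix $c_N$ with $N$ further integer columns. The inequality $\|c-\delta b\|<\epsilon$ involves only finitely many elements of $G$, and so all but $o(N)$ of the columns of $c_N$ are within $\epsilon$ of the real column space of $\delta_N$. Call these columns {\it good}. By \cite{ES},
$$\rank(\delta_N\mid c_N)-\rank\delta_N=(\mu(v)+o(1))N .$$

Choose columns of $\delta_N$ forming a basis of its column space, and add $s=(\mu(v)+o(1))N$ good columns so as to keep an independent set. The Gram determinant of these integer vectors is a positive integer. It is also the product of the squared distances of each vector from the span of the earlier ones. Hence
$$1\leq \ell^{2dN}\epsilon^{2s}.$$
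Taking $2N$th roots and passing to the limit, we get $\epsilon^{\mu_0}\geq\epsilon^{\mu(v)}\geq\ell^{-d}$. So the non-zero elements of $\Sigma\cap V$ have length at least $\ell^{-d/\mu_0}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hopf}]
A subgroup of $\Sigma$ of finite rank lies in a subspace of finite dimension. By Proposition~\ref{discrete} it is discrete there, and so it is free. By Pontryagin's criterion, a countable torsion-free abelian group whose subgroups of finite rank are free is itself free. Thus $\Sigma$ is free abelian, and so is its subgroup $H^2(G;\Z G)/T$. An extension with free abelian quotient splits.
\end{proof}

So for sofic groups Hopf's problem is a question about $T$ alone, and any class divisible by infinitely many integers lies in $T$. The argument gives no information about $T$ itself, which is already non-zero for $\Z^2$.

\end{document}
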